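# The Limits of the Lyapunov and Input-Output Methods for Linear Systems with Fast-Varying Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear systems whose delay varies around a non-zero nominal value, and prove converses to the standard sufficient stability conditions. A quadratic Lyapunov–Krasovskii functional exists if and only if a frequency-domain inequality of circle type holds. For one delayed channel, this condition is evaluated up to absolute constants by an explicit sum of resonance peaks. The input-output approach thus contains the quadratic Lyapunov approach, and we show that it can certify a delay variation larger by a factor exponential in the order $n$. Finally, for one delayed channel the exact stability margin exceeds the small-gain estimate by a factor of order at most $(1+H)(n+H)$, where $H$ is the normalized nominal delay. This order is attained for all $n$, all $H\ge1$ and all delay derivative bounds $d\ge1$.

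**Keywords:** time-varying delay, input-output approach, Lyapunov–Krasovskii functional, converse theorem.

## 1. Introduction

Stability under an uncertain time-varying delay is usually proved either with a quadratic Lyapunov–Krasovskii functional (LKF), or by treating the delay as an operator and applying the small-gain theorem (Gu *et al.*, 2003). The first way has produced a long sequence of linear matrix inequalities (LMIs) of growing size, e.g. Park *et al.* (2011) and Seuret & Gouaisbaut (2018). The second was developed by Kao & Lincoln (2004), Fridman & Shaked (2006), Kao & Rantzer (2007), and by Shustin & Fridman (2005), whose operator bound is our starting point.

These conditions are only sufficient, and little is known in the opposite direction. Zhang *et al.* (2001) identified several particular Lyapunov conditions for constant delays with scaled small-gain conditions. The converse theorems of Haidar *et al.* (2015) give functionals that need not be quadratic. Necessity results for the small-gain condition (Shamma, 1994) use arbitrary norm-bounded operators, which a delay cannot produce. Megretski (1999) asked how conservative the analogous test for a time-varying gain is, and a circulant-matrix version of his question was answered by Megretski (2001) and Rump (2001).

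The present paper answers three questions for time-varying delays.

- *How far can quadratic functionals go?* Theorem 1 gives a necessary and sufficient frequency-domain condition. Theorem 2 makes it explicit for one delayed channel, with constants independent of the order and of the delay.
- *Are the two approaches equivalent?* No: the input-output approach can be exponentially stronger (Theorem 3).
- *How far is the small-gain estimate from the exact margin?* Theorem 4 finds the worst-case ratio for one channel, up to absolute constants.

**Notation:** $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, and $\|G\|_\infty=\sup_\omega\|G(i\omega)\|$. $W(J)$ is the Hilbert space of functions $f$ on an interval $J$ with $f,\dot f\in L_2$. We write $x_t(s)=x(t+s)$ and $e_\omega(s)=e^{i\omega s}$. Real linear maps are extended linearly to complex arguments, and real quadratic forms by $Q(f_1+if_2)=Q(f_1)+Q(f_2)$.

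## 2. Problem Formulation

Consider
$$\dot x(t)=A_0x(t)+A_1x(t-\tau(t)),\qquad \tau=h+\eta,\quad |\eta(t)|\le\mu\le h, \tag{1}$$
where $x(t)\in\mathbb R^n$ and $\mu>0$. We keep the names of Shustin & Fridman (2005) for the delay classes.

**Case B** ($d=\infty$): $\tau$ is measurable.

**Case C** ($1\le d<\infty$): $\dot\tau\le d$, in the sense that $d\cdot t-\tau(t)$ is nondecreasing.

Throughout we assume

**A1** The system with $\eta\equiv0$ is asymptotically stable.

The *exact margin* $\mu_*(d)$ is the supremum of those $\mu\le h$ for which all solutions tend to zero for every delay of the class. It is nonincreasing in $d$.

Write $A_1=BC$ with $B\in\mathbb R^{n\times m}$, $C\in\mathbb R^{m\times n}$ and $m=\operatorname{rank}A_1\ge1$. Then (1) is the system
$$\dot x(t)=A_0x(t)+A_1x(t-h)+Bu(t),\qquad y(t)=Cx(t-h), \tag{2}$$
closed by $u(t)=(\Delta y)(t)=y(t-\eta(t))-y(t)$. Put
$$L(s)=e^{-hs}C(sI-A_0)^{-1}B,\qquad T(s)=e^{-hs}C(sI-A_0-A_1e^{-hs})^{-1}B,$$
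$$G(s)=sT(s),\qquad \rho=\|A_0\|+\|A_1\|,\qquad H=h\rho .$$
Thus $T=(I-L)^{-1}L$ is the transfer function of (2). For $m=1$ (*one channel*) we have $|T(i\omega)|\le\rho/(\omega-\rho)$ when $\omega>\rho$, so
$$|T(i\omega)|\le1,\qquad |G(i\omega)|\le2\rho\qquad(\omega\ge2\rho). \tag{3}$$
In this case the bound $\|\Delta y\|_{L_2}^2\le\frac74\mu^2\|\dot y\|_{L_2}^2$ of Shustin & Fridman (2005) gives
$$\mu_*(d)\ge\min\{h,\ \sqrt{4/7}\,/\|G\|_\infty\}. \tag{4}$$

To formalize the Lyapunov approach, let $r\ge h+\mu$. Call $(\phi,u)\in W[-r,0]\times\mathbb R^m$ *feasible* if $u=C\phi(-h-\eta)-C\phi(-h)$ for some $|\eta|\le\mu$.

**Definition.** System (1) is *quadratically stable* if, for some $r$ and $\alpha>0$, there are continuous quadratic forms $V(\phi)\ge0$ and $D(\phi,u)$ such that
$$V(x_t)-V(x_0)\le\int_0^tD(x_s,u(s))\,ds \tag{5}$$
along all solutions of (2), and
$$D(\phi,u)\le-\alpha\|\phi(0)\|^2\quad\text{for all feasible }(\phi,u). \tag{6}$$
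The supremum of such $\mu\le h$ is denoted by $\mu_q$.

This covers simple, augmented, discretized and complete LKFs, including those with terms in $\dot x$. For these, $D$ is the derivative of $V$, with any values $\dot x(t-r_j)$ maximized out. Slack matrices and integral inequalities only serve to verify (6). Functionals that depend explicitly on $\tau(t)$ are not covered.

Our objective is to characterize quadratic stability and to bound $\mu_*(d)$ from above.

## 3. Main Results

Proofs not given in this section are in the Appendix.

### 3.1 New Bounds

A *pointwise bound* consists of a non-singular $m\times m$ matrix $X$, a continuous linear map $l:W[-\mu,\mu]\to\mathbb R^m$ and a continuous quadratic form $Q$ such that
$$\|X(f(\eta)-f(0)-lf)\|^2\le Q(f)\qquad(f\in W[-\mu,\mu],\ |\eta|\le\mu). \tag{7}$$
Jensen's inequality gives the simplest example.

In this subsection $m=1$, and we normalize $X=1$. Put
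$$\mathcal D(\omega)=\{w\in\mathbb C:|w-le_\omega|^2\le Q(e_\omega)\},$$
$$I_k=[k/\mu,(k+1)/\mu],\qquad \nu(\omega)=\min\{1,\mu\omega\}.$$
The first two lemmas describe how small the discs $\mathcal D(\omega)$ can be.

**Lemma 1.** *Let $\gamma_0,\gamma_1,\dots$ satisfy $\inf_k(1+k)\gamma_k>0$ and $\Gamma^2=\sum\gamma_k^2<\infty$. There is a pointwise bound with $l=0$ and $Q(e_\omega)\le15\,\Gamma^2\nu(\omega)^2/\gamma_k^2$ for $\omega\in I_k$, $k\ge0$.*

**Lemma 2.** *Every pointwise bound has the following properties.*

*(i) If $\omega>0$ and $w\notin\mathcal D(\omega)$, then $|w+1-\cos\omega\eta|>|\sin\omega\eta|$ for $|\eta|\le\mu$. In particular, $|w|>(\sqrt2-1)\nu(\omega)$.*

*(ii) If $\omega_k\in I_k$ and $w_k\notin\mathcal D(\omega_k)$ for $k$ in a finite set of positive integers, then $\sum|w_k|^{-2}\le(28+12\pi)^2$.*

The next two lemmas restrict the frequency response of a robustly stable system. By the first, a high resonance must be repeated at its odd harmonics. By the second, resonances occupy a small part of the frequency axis.

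**Lemma 3.** *Let $\omega>0$, let $k\ge3$ be odd, and suppose that*
$$|T(i\omega)|\ge3k^2\max\{1,|T(ik\omega)|\},\qquad \mu|G(i\omega)|\ge3k .$$
*Then (1) has a non-zero periodic solution for some continuous periodic delay of case C with $d=1$.*

**Lemma 4.** *Suppose that (1) is asymptotically stable for every constant $\eta\in[-\mu,\mu]$. Let $R>0$ and $\mu'=\min\{\mu,1/R\}$. Then*
$$\int_0^R\log^+\big(\mu'|G(i\omega)|\big)\,d\omega\le17R .$$

### 3.2 An Exact Frequency-Domain Criterion for Quadratic Stability

**Theorem 1.** *Let $m$ be arbitrary. System (1) is quadratically stable if and only if there are a pointwise bound and $\varepsilon>0$ such that*
$$\|X(\xi-l(e_\omega T(i\omega)\xi))\|^2-Q(e_\omega T(i\omega)\xi)\ge\varepsilon\|\xi\|^2\qquad(\omega\in\mathbb R,\ \xi\in\mathbb C^m). \tag{8}$$

Integrated in time, (7) is a weighted $L_2$-bound on $\Delta$ minus a fixed filter, and (8) is the corresponding small-gain condition. Hence every proof by a quadratic LKF is also an input-output proof. The argument adapts the full-block S-procedure (Scherer, 2001) and the available storage of Willems (1972).

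For one channel the unknowns $l$ and $Q$ can be eliminated, at the price of absolute constants. Define
$$\mathcal N(\mu)=\Big(\sum_{k\ge0}t_k^2\Big)^{1/2},\qquad t_k=\max_{\omega\in I_k}\nu(\omega)|T(i\omega)| .$$
Here $t_0$ is the low-frequency part of $\mu\|G\|_\infty$. Each further band of width $1/\mu$ contributes its highest peak of $|T|$.

**Theorem 2.** *Let $m=1$. If $\mathcal N(\mu)\le1/4$, then (1) is quadratically stable. If (1) is quadratically stable, then $\mathcal N(\mu)<66$ and*
$$|1+1/T(i\omega)-\cos\omega\eta|>|\sin\omega\eta|\qquad(\omega>0,\ T(i\omega)\ne0,\ |\eta|\le\mu). \tag{9}$$

*Proof.* Let $\mathcal N\le1/4$. Apply Lemma 1 with $\gamma_k=t_k+\delta/(1+k)$. For small $\delta>0$ we get $|T(i\omega)|^2Q(e_\omega)\le15\Gamma^2<1$, which is (8).

Conversely, (8) gives $1/T(i\omega)\notin\mathcal D(\omega)$. Lemma 2(i) yields (9) and $t_0\le1+\sqrt2$. Lemma 2(ii), applied at the peaks, yields $\sum_{k\ge1}t_k^2\le(28+12\pi)^2$. Hence $\mathcal N<66$. ∎

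**Remark 1.** When $\mu\rho<1/2$, quadratic stability implies
$$\mu\|G\|_\infty\le\frac1{1-2\mu\rho}.$$
For $\omega\ge2\rho$ this follows from (3). For $\omega\le2\rho$ and $\xi=\mu\omega$, (9) gives $1/|T(i\omega)|>\sin\xi+\cos\xi-1\ge\xi(1-\xi)$. So, as $\mu\rho\to0$, no quadratic LKF improves (4) by a factor greater than $\sqrt{7/4}<1.33$, whatever the size of the LMI.

**Example** (Kharitonov & Niculescu, 2003). Let
$$A_0=\begin{bmatrix}0&1\\-1&-2\end{bmatrix},\qquad A_1=\begin{bmatrix}0&0\\-1&1\end{bmatrix},\qquad h=1 .$$
Shustin & Fridman (2005) certify $\mu=0.289$ in case B. Here $1+1/T=1/L=e^s(s+1)^2/(s-1)$. At the root $\omega=0.9163\ldots$ of $\omega+3\arctan\omega=\pi$ we have $1/L(i\omega)=\sqrt{1+\omega^2}$. Thus (9) fails once $\sin2\omega\eta$ reaches $\omega^2$, and $\mu_q<0.544$.

### 3.3 On the Gap Between the Two Approaches

The input-output approach needs only an integral bound on $\Delta$, which can be much better than any pointwise bound.

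**Theorem 3.** *There is an absolute constant $\kappa>0$ such that, for every large $N$, some one-channel system of order $2N$ with $h=e^{\kappa N}$ satisfies A1 and has the following properties.*

*(i) $\mu_q\le1$.*

*(ii) For every measurable $\eta$ with $|\eta|\le h$, the $L_2$-gain of $\Delta T$ is at most $1/2$. Hence the small-gain theorem proves stability in case B with $\mu=e^{\kappa N}$.*

### 3.4 A Converse Small-Gain Theorem

**Theorem 4.** *There is an absolute constant $K$ such that every one-channel system satisfies, for all $d\in[1,\infty]$,*
$$\mu_*(d)\,\|G\|_\infty\le K(1+H)(n+H). \tag{10}$$
*Conversely, let $n\ge1$, $H\ge1$ and $d\in[1,\infty]$. The supremum of $\mu_*(d)\|G\|_\infty$ over one-channel systems of order at most $n$ with $h\rho\le H$ is at least $H(n+H)/40$.*

Together, (4) and (10) enclose the exact margin in cases B and C.

**Remark 2.** The constant $K$ produced by the proof is very large. For a given system it is better to use Lemma 3 directly. For instance, if $|T(i\omega)|\ge27\max\{1,|T(3i\omega)|\}$ at a frequency where $|G|$ attains its maximum, then $\mu_*(d)\le9/\|G\|_\infty$.

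**Remark 3.** No converse of this kind exists for $m=2$. The equation $\dot z=(i-1-\varepsilon)z+e^{ih}z(t-\tau(t))$ in $\mathbb C=\mathbb R^2$ is stable for all bounded delays, by Step 3 of the proof of Theorem 4. But $G(i)$ has an eigenvalue of modulus $1/\varepsilon$, which no scaling can reduce.

## 4. Conclusions

Quadratic LKFs for fast-varying delays are equivalent to small-gain tests built on pointwise bounds. For one channel their reach is determined, up to absolute constants, by $\mathcal N(\mu)$. Integral bounds on the delay operator can be exponentially stronger. The exact margin of a one-channel system exceeds the basic small-gain estimate by a factor whose worst-case order is $H(n+H)$ for $H\ge1$. The best constants in Theorems 2 and 4 are not determined here.

## 5. Appendix

**Proof of Lemma 1.** Rescale time so that $\mu=1$. Let $y\in W(\mathbb R)$ be real, and let $y_k$ be its component with spectrum in $\pm I_k$. The series $\sum y_k$ converges to $y$ in $W(\mathbb R)$, hence uniformly.

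For $k\ge1$ write $y_k(t)=2\operatorname{Re}(e^{i(k+1/2)t}g_k(t))$, where $g_k$ has spectrum in $[-\frac12,\frac12]$. Then $\|g_k\|_{L_2}^2=\frac12\|y_k\|_{L_2}^2$ and $\|\dot g_k\|_{L_2}\le\frac12\|g_k\|_{L_2}$. Put
$$q_0(y)=\int_{-1}^1|\dot y_0|^2,\qquad q_k(y)=24|g_k(0)|^2+12\int_{-1}^1|\dot g_k|^2\quad(k\ge1).$$
For $|\eta|\le1$ and $k\ge1$,
$$|y_k(\eta)-y_k(0)|\le4|g_k(0)|+2\Big(\int_{-1}^1|\dot g_k|^2\Big)^{1/2}\le q_k(y)^{1/2}.$$
Also $|y_0(\eta)-y_0(0)|\le q_0(y)^{1/2}$. By the Cauchy–Schwarz inequality,
$$|y(\eta)-y(0)|^2\le\tilde Q(y):=\Gamma^2\sum_kq_k(y)/\gamma_k^2 .$$
Since $q_k(y)\le\mathrm{const}\,\|y_k\|_{L_2}^2$ and $\gamma_k^{-1}=O(1+k)$, the form $\tilde Q$ is continuous on $W(\mathbb R)$.

Let $Q(f)$ be the infimum of $\tilde Q$ over all extensions of $f\in W[-1,1]$. As the square of a quotient Hilbert seminorm, $Q$ is a continuous quadratic form. It satisfies (7) with $l=0$.

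We have $\int q_0(y(t+\cdot))\,dt=2\|\dot y_0\|_{L_2}^2$, and $\int q_k(y(t+\cdot))\,dt\le15\|y_k\|_{L_2}^2$ for $k\ge1$. By Parseval's identity,
$$\frac1{2\pi}\int Q(e_\omega)|\hat y(\omega)|^2d\omega=\int Q(y(t+\cdot))\,dt\le15\Gamma^2\Big(\frac{\|\dot y_0\|_{L_2}^2}{\gamma_0^2}+\sum_{k\ge1}\frac{\|y_k\|_{L_2}^2}{\gamma_k^2}\Big).$$
Since $y$ is arbitrary and $Q(e_\omega)$ is even and continuous in $\omega$, the claim follows. ∎

**Proof of Lemma 2.** Again let $\mu=1$. Take finitely many pairs $\omega_k>0$, $w_k\notin\mathcal D(\omega_k)$, and weights $a_k>0$. Regard $z=(z_k)$, $z_k\in\mathbb C$, as a vector of a real Euclidean space, and identify linear forms with vectors. Put
$$f_z=\operatorname{Re}\sum a_kz_ke_{\omega_k},\qquad b_\eta(z)=f_z(\eta)-f_z(0),\qquad v(z)=\operatorname{Re}\sum a_kw_kz_k,$$
$$\beta(z)=v(z)-lf_z,\qquad S(z)=Q(f_z)-(lf_z)^2+v(z)^2 .$$
By (7),
$$S-2\beta b_\eta=Q(f_z)-(b_\eta-lf_z)^2+(b_\eta-v)^2\ge0 .$$
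The form $z\mapsto Q(f_z)$ has trace $\sum a_k^2Q(e_{\omega_k})<\sum a_k^2|w_k-le_{\omega_k}|^2=\|\beta\|^2$. Therefore $\beta\ne0$ and
$$S(z)\ge2\beta(z)b_\eta(z)\quad(|\eta|\le1),\qquad \operatorname{tr}S<\|\beta\|^2-\|v-\beta\|^2+\|v\|^2=2\langle\beta,v\rangle. \tag{11}$$
Taking $\eta=0$ shows that $S\ge0$.

*(i)* Use one frequency with weight $1$. Then $b_{\pm\eta}=b\pm\delta$, where $b(z)=(\cos\omega\eta-1)\operatorname{Re}z$ and $\delta(z)=-\sin\omega\eta\,\operatorname{Im}z$. So $S-2\beta b\ge|2\beta\delta|$.

The form $2\beta\delta$ has eigenvalues $\langle\beta,\delta\rangle\pm\|\beta\|\|\delta\|$. Evaluating at its orthonormal eigenvectors and adding gives
$$2\|\beta\|\|\delta\|\le\operatorname{tr}S-2\langle\beta,b\rangle<2\|\beta\|\|v-b\| .$$
This is the first claim. It implies $|w|>\sin\xi+\cos\xi-1$ for $0\le\xi\le\omega$. Take $\xi=\pi\nu(\omega)/4$ and use concavity on $[0,\pi/4]$ to get the second claim.

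*(ii)* Take $a_k=|w_k|^{-2}$ and $A=\sum a_k$. Then $\|v\|=\sqrt A$. By (i), $a_k<(1+\sqrt2)^2$, so $\|b_\eta\|^2\le4\sum a_k^2<25A$.

For $s\in[0,1]$ let $z^s=(-i\sin\omega_ks)_k$. Then
$$b_{\pm s}(z^s)=\pm P(s),\qquad P(s)=\sum a_k\sin^2\omega_ks .$$
Since $\omega_k\ge1$, we have $\int_0^1P\ge A/4$.

Let $g=\beta/\|\beta\|$, and choose $\sigma=\pm1$ with $\sigma\beta(z^s)\ge0$. For $z=\sigma z^s+g$ and $\eta=\sigma s$ we have $\beta(z)\ge\|\beta\|$ and $b_\eta(z)\ge P(s)-5\sqrt A$. By (11) and $S\ge0$,
$$2\|\beta\|\big(P(s)-5\sqrt A\big)\le S(z)\le2S(z^s)+2\operatorname{tr}S. \tag{12}$$

To average $S(z^s)$ we use the large sieve argument of Gallagher (1967). For real $\psi\in L_2[0,1]$ let $F(\omega)=\int_0^1\psi(s)\sin\omega s\,ds$. Both $F$ and $F'$ have squared $L_2[0,\infty)$-norm at most $\frac\pi2\|\psi\|_{L_2}^2$. Hence
$$\sum F(\omega_k)^2\le\sum\int_{I_k}(F^2+2|FF'|)\le\tfrac{3\pi}2\|\psi\|_{L_2}^2 .$$
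By duality, $\int_0^1\langle z^s,\zeta\rangle^2ds\le\frac{3\pi}2\|\zeta\|^2$ for all $\zeta$. Thus $\int_0^1S(z^s)\,ds\le\frac{3\pi}2\operatorname{tr}S$.

Integrate (12) and use $\operatorname{tr}S<2\|\beta\|\sqrt A$. This gives $A/4-5\sqrt A\le(3\pi+2)\sqrt A$, as required. ∎

**Proof of Lemma 3.** Put $\theta=\omega t$ and $T_j=T(ij\omega)$, and let primes denote $d/d\theta$. For odd $k$,
$$|e^{ik\theta}-e^{i\theta}|\le(k-1)|\sin\theta|,\qquad|\sin k\theta|\le k|\sin\theta| .$$
For $a^2+b^2=1$, apply to (2) the input
$$u=a(\cos\theta-\cos k\theta)+b(\sin\theta-k^{-1}\sin k\theta)=\operatorname{Re}(u_1e^{i\theta}+u_ke^{ik\theta}).$$
Here $|u_1|=1$ and $|u_k|\le1$. On $[0,\pi]$,
$$|u|\le\sqrt{(k-1)^2+4}\,\sin\theta\le k\sin\theta,$$
$$|u'|\le\sqrt{(k^2+1)^2+(k-1)^2}\,\sin\theta\le(k^2+2)\sin\theta .$$

The periodic solution of (2) has output $y=\operatorname{Re}(T_1u_1e^{i\theta}+T_ku_ke^{ik\theta})$. The number $Z=T_1u_1+kT_ku_k$ is real-linear in $(a,b)$, so we may choose $(a,b)$ with $Z$ real and nonnegative. Then $Z\ge|T_1|-k|T_k|$ and
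$$y'=-Z\sin\theta+\operatorname{Re}\big(ikT_ku_k(e^{ik\theta}-e^{i\theta})\big).$$
Hence on $[0,\pi]$
$$-y'\ge(|T_1|-k^2|T_k|)\sin\theta\ge\tfrac23|T_1|\sin\theta\ge2k^2\sin\theta .$$

So $y$ and $y+u$ decrease strictly on $[0,\pi]$ and agree at both ends. There is therefore an increasing homeomorphism $\varphi$ of $[0,\pi]$ with $y(\varphi(\theta))=y(\theta)+u(\theta)$. Since $y$ and $u$ change sign under a shift by $\pi$, this identity holds on $\mathbb R$ if we set $\varphi(\theta+\pi)=\varphi(\theta)+\pi$. For $\theta\in(0,\pi)$, concavity of the sine gives
$$k\sin\theta\ge|u(\theta)|\ge\tfrac23|T_1|\Big|\int_\theta^{\varphi(\theta)}\sin\xi\,d\xi\Big|\ge\tfrac13|T_1|\,|\varphi(\theta)-\theta|\sin\theta .$$
Put $\eta(t)=t-\varphi(\omega t)/\omega$. Then $|\eta|\le3k/|G(i\omega)|\le\mu$, the function $t-\eta(t)$ increases, and $u=\Delta y$. ∎

**Proof of Lemma 4.** For constant $|\eta|\le\mu'$, the function $F_\eta(s)=1-T(s)(e^{-\eta s}-1)$ is the ratio of the characteristic functions for the delays $h+\eta$ and $h$. In the closed right half-plane it is analytic, has no zeros, and tends to $1$ at infinity. Hence $F_\eta(R)>0$ and
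$$\log F_\eta(R)=\int\log|F_\eta(i\omega)|\,dP(\omega),\qquad dP=\frac{R\,d\omega}{\pi(R^2+\omega^2)}. \tag{13}$$
Positivity at $\eta=\pm\mu'$ gives $|T(R)|(1-e^{-\mu'R})<1$. Thus $F_\eta(R)\le1+e^{\mu'R}<4$.

Fix $\omega\ne0$ and put $w=T(i\omega)$, $\ell=\mu'|\omega|$ and $a(\omega)=|w|\min\{\ell,1\}$. We claim that the mean of $\log|F_\eta(i\omega)|$ over $|\eta|\le\mu'$ is at least $\log^+a-4$. This is the mean over $|\xi|\le\ell$ of $\log|f(\xi)|$, where $f(\xi)=1+w-we^{i\xi}$.

If $a\le1/4$, then $|f|\ge1/2$ and the claim holds. Otherwise let $\xi_0$ minimize $|f|$ on $[-\ell,\ell]$. Then
$$|f(\xi)|\ge\tfrac12|f(\xi)-f(\xi_0)|=|w|\,\big|\sin\tfrac{\xi-\xi_0}2\big| .$$
Consider the mean of $\log|\sin(\xi/2)|$ over an interval of length $2\ell$. If $\ell\le\pi$, it is smallest for $[-\ell,\ell]$, where it is at least $\log(\ell/\pi)-1$. If $\ell>\pi$, the interval is covered by at most $2\ell/\pi$ periods, so the mean is at least $-2\log2$. In both cases the mean of $\log|f|$ is at least $\log a-\log\pi-1\ge\log^+a-4$.

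Averaging (13) over $\eta$ now gives $\int\log^+a\,dP\le4+\log4$. On $[-R,R]$ we have $a=\mu'|G(i\omega)|$ and $dP\ge d\omega/(2\pi R)$. By symmetry, the integral in the lemma is at most $\pi(4+\log4)R\le17R$. ∎

**Proof of Theorem 1.** Define $E:W[-r,0]\to W[-\mu,\mu]$ by $(E\phi)(s)=C\phi(s-h)$. This map is surjective and has a bounded right inverse.

*Necessity.* We first strengthen (6). Choose $M$ such that, for all $\phi$,
$$r\rho^2\max\|\phi\|^2\le(M-\tfrac12)\|\phi\|_{L_2}^2+\tfrac12\|\dot\phi\|_{L_2}^2 .$$
The derivative along (2) of
$$V_1(\phi)=\int_{-r}^0(r+s)\big(M\|\phi(s)\|^2+\|\dot\phi(s)\|^2\big)ds$$
is a continuous quadratic form in $(\phi,u)$. On feasible pairs $\|\dot x\|\le\rho\max\|\phi\|$, so this derivative is at most $rM\|\phi(0)\|^2-\frac12\|\phi\|_W^2$.

Add $\frac{\alpha}{rM}V_1$ to $V$, and add its derivative to $D$. Feasible pairs satisfy $\|u\|\le\mathrm{const}\,\|\phi\|_W$. Hence, for some $\varepsilon>0$,
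$$D(\phi,u)+\varepsilon\|u\|^2\le-\varepsilon\|\phi\|_W^2\quad\text{on feasible pairs}. \tag{14}$$
(In particular, (5) and (14) give $x,\dot x\in L_2$, so quadratic stability implies stability in case B.)

If $E\phi=0$, then $(\phi,0)$ is feasible. So $D(\cdot,0)$ is uniformly negative definite on $\ker E$, and
$$\Pi(f,u)=\max_{E\phi=f}D(\phi,u)+\varepsilon\|u\|^2$$
is a continuous quadratic form.

Apply (5) with $x_0=0$ and constant $u$, divide by $t$, and let $t\to0$. Since $V\ge0$, this gives $D(0,u)\ge0$. Thus $\Pi(0,u)\ge\varepsilon\|u\|^2$, and we can complete the square:
$$\Pi(f,u)=\|X(u-lf)\|^2-Q(f)$$
with $X$ non-singular. By (14), $\Pi(f,f(\eta)-f(0))\le0$, which is (7).

Finally, let $\omega\ne0$ and take the periodic solution of (2) with $u=\operatorname{Re}(\xi e^{i\omega t})$. By (5), the mean of $D(x_t,u)$ over a period is nonnegative. So the mean of $\Pi(Ex_t,u)$ is at least $\varepsilon\|\xi\|^2/2$. This mean is half the left side of (8). The case $\omega=0$ follows by continuity.

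*Sufficiency.* Take $r=h+\mu$ and put
$$D(\phi,u)=\|X(u-lE\phi)\|^2-Q(E\phi)-\alpha\|\phi(0)\|^2,$$
$$J(\phi,u)=-\int_0^\infty D(x_t,u(t))\,dt,$$
where $x$ solves (2) with $x_0=\phi$ and $u\in L_2[0,\infty)$. By A1, $J$ is a continuous quadratic form. For small $\alpha>0$, Parseval's identity and (8) give $J(0,u)\le-\frac\varepsilon2\|u\|_{L_2}^2$.

Hence $V(\phi)=\max_uJ(\phi,u)$ is a continuous quadratic form. By (7) with $\eta=0$, we have $V(\phi)\ge J(\phi,0)\ge0$. Concatenation of inputs gives (5), and (7) gives (6). ∎

**Proof of Theorem 3.** Choose rationally independent $\omega_j\in(j,j+1)$, $1\le j\le N$, and put $\gamma=200/\sqrt N\le1/4$. Take a minimal realization with
$$L(s)=e^{-hs}\gamma\sum_{j=1}^N\Big(\frac{\varepsilon}{s+\varepsilon-i\omega_j}+\frac{\varepsilon}{s+\varepsilon+i\omega_j}\Big).$$
For small $\varepsilon$ we have $\|L\|_\infty\le2\gamma\le1/2$ and $|L(i\omega_j)|\ge\gamma/2$. So A1 holds and $|T(i\omega_j)|\ge\gamma/3$. Hence $\mathcal N(1)\ge200/3>66$, and (i) follows from Theorem 2.

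For (ii), define a seminorm and a unitary group on $\mathbb C^N$ by
$$p(\zeta)=\max_{|\eta|\le h}\Big|\sum\zeta_je^{-i\omega_j\eta}\Big|,\qquad U_t=\operatorname{diag}(e^{i\omega_jt}).$$
We estimate $p$ by the method of Salem & Zygmund (1954). Let $\|\zeta\|=1$, and multiply the $\zeta_j$ by independent uniformly distributed phases.

For each fixed $\eta$, Hoeffding's inequality shows that the squared modulus of the sum exceeds $\xi$ with probability at most $4e^{-\xi/4}$. The sum is $N^2$-Lipschitz in $\eta$, so $p$ exceeds its maximum over a grid of at most $3hN^2$ points by at most $1$. The union bound gives
$$\mathbb E\,p^2\le10+8\log(12hN^2)<9\kappa N$$
for large $N$.

By Weyl's equidistribution theorem, the time average of $p(U_s\zeta)^2$ converges to this expectation. The convergence is uniform on the unit sphere, by equicontinuity. So there is $\Lambda$, independent of $\varepsilon$, such that
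$$\frac1\Lambda\int_0^\Lambda p(U_s\zeta)^2ds\le9\kappa N\|\zeta\|^2\qquad(\zeta\in\mathbb C^N). \tag{15}$$

Let $y=Lv$ with $v\in L_2$, all signals vanishing for $t<0$. Then
$$y=2\gamma\operatorname{Re}\sum e^{i\omega_jt}a_j(t),\qquad \dot a_j=-\varepsilon a_j+\varepsilon e^{-i\omega_jt}v(t-h).$$
For small $\varepsilon$, Parseval's identity gives $\|a\|_{L_2}\le\sqrt2\|v\|_{L_2}$ and $\|\dot a\|_{L_2}\le\varepsilon\sqrt N\|v\|_{L_2}$. Moreover,
$$\max_{|\eta|\le h}|y(t-\eta)|\le2\gamma\,p(U_ta(t))+2\gamma\sqrt N\int_{t-h}^{t+h}\|\dot a\| .$$
The last term has $L_2$-norm $O(\varepsilon)\|v\|_{L_2}$.

In $\int p(U_ta(t))^2dt$, replace $t$ by $t+s$ and average over $s\in[0,\Lambda]$. Replacing $a(t+s)$ by $a(t)$ changes the square root of the result by at most $\sqrt N\Lambda\|\dot a\|_{L_2}$. By (15),
$$\|\Delta Lv\|_{L_2}\le4\gamma\big(\sqrt{18\kappa N}+O(\varepsilon)\big)\|v\|_{L_2}\le\tfrac14\|v\|_{L_2}$$
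for $\kappa=10^{-9}$ and small $\varepsilon$. Since $T=L(1-L)^{-1}$ and $\|(1-L)^{-1}\|_\infty\le2$, the gain of $\Delta T$ is at most $1/2$.

The operator $\Delta T$ is causal, and the free response of (2) decays exponentially. Hence $u\in L_2$ along every solution of (1), and $x(t)\to0$. ∎

**Proof of Theorem 4.** We use the following bound (Pólya & Szegő, 1972, Part III, Problem 206.2). Let $P_{-1},P_0,P_1$ be polynomials of degree at most $M$, not all zero. Then $\sum_{j=-1}^1P_j(\xi)e^{ijh\xi}$ has at most $3M+2+hR/\pi$ zeros in a real interval of length $R$.

It suffices to bound $\mu|G(i\omega)|$ for $\mu<\mu_*(1)$. By (3), we may assume $0<\omega\le2\rho$. Put $\lambda=e^{51}$, and call an odd $j\ge3$ *resonant* if
$$\mu|G(i\omega)|\ge4\lambda j,\qquad |T(i\omega)|\ge4\lambda j^2 .$$

*Step 1. A resonant $j$ satisfies $j\omega\le2\rho$ and $j\le24(n+H)$.*

There are no non-zero periodic solutions. So Lemma 3 forces
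$$|T(ik\omega)|>|T(i\omega)|/(3k^2)$$
for all odd $k\le j$; for $k=1$ this is trivial. In particular $|T(ij\omega)|>1$, so $R:=j\omega\le2\rho$ by (3). With $\mu'=\min\{\mu,1/R\}$ we get
$$\mu'|G(ik\omega)|\ge\frac{\min\{\mu|G(i\omega)|,\ |T(i\omega)|/j\}}{3j}>\lambda\qquad(k=1,3,\dots,j).$$

By Lemma 4, the set of $\xi\in[0,R]$ with $\mu'|G(i\xi)|\ge\lambda$ has measure at most $R/3$. It therefore contains at most $j/6$ of the $(j-1)/2$ intervals between consecutive odd harmonics. Each of the other intervals contains two solutions of $\mu'|G(i\xi)|=\lambda$. This gives at least $2j/3-1\ge j/3$ solutions in $[0,2\rho]$.

Write $L=qe^{-hs}/p$ with $p(s)=\det(sI-A_0)$ and $\deg q<n$. These solutions are zeros of
$$\lambda^2|p(i\xi)-q(i\xi)e^{-ih\xi}|^2-\mu'^2\xi^2|q(i\xi)|^2 .$$
This function has the form above with $M=2n$, and it is non-zero at $\xi=0$ by A1. Hence $j/3\le6n+2+2H/\pi$, which proves the claim.

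*Step 2. Proof of (10).* Let $j$ be the largest resonant number, or $j=1$ if there is none. In both cases the bounds of Step 1 hold, and $j+2\le3j$ is not resonant. So either $\mu|G(i\omega)|<12\lambda j$, or $|T(i\omega)|<36\lambda j^2$. In the latter case
$$\mu|G(i\omega)|<36\lambda\mu\omega j^2\le72\lambda Hj .$$
Thus (10) holds with $K=1728\lambda$.

*Step 3. Systems stable for all delays.* We use the standard $L_\infty$ argument (see e.g. Briat, 2017). Suppose that $A_0$ is Hurwitz and $\vartheta=\int_0^\infty|Ce^{A_0t}B|\,dt<1$. By variation of constants, $Cx$ is bounded and $\limsup|Cx|\le\vartheta\limsup|Cx|$. Hence $x\to0$ for every bounded delay. So A1 holds and $\mu_*(d)=h$.

*Step 4. Sharpness.* First take $\dot x=-x+ax(t-\tau)$ with $0<a<1$ and $h=H/2$. Step 3 applies, and $h\rho\le H$. Let $\omega$ solve $\omega h+\arctan\omega=2\pi$. As $a\to1$,
$$|G(i\omega)|=\frac{a\omega}{\sqrt{1+\omega^2}-a}\to\frac{\omega}{\sqrt{1+\omega^2}-1}\ge\frac2\omega\ge\frac h\pi .$$
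So the supremum is at least $H^2/(4\pi)$. This suffices for $n\le2$.

For $n\ge3$ put $N=\lfloor(n-1)/2\rfloor$ and $h=H/(N+1)$. By Fejér (1916), there is a trigonometric polynomial
$$F(t)=\sum_{|j|\le N}f_je^{ijt}\ge0,\qquad f_0=1,\quad f_{\pm1}=\cos\frac\pi{N+2}.$$
Damped kernels of this kind are also used to approximate constant delays by nonnegative impulse responses (Battagliola & Peralta, 2026).

Realize $Ce^{A_0t}B=a\varepsilon e^{-\varepsilon t}F(t+h)$, where $0<a<1$, with $B$ fixed, $C=O(\varepsilon)$, and $A_0$ normal with eigenvalues $-\varepsilon+ij$, $|j|\le N$. The order is $2N+1\le n$. As $\varepsilon\to0$,
$$\rho\to N,\qquad \vartheta=L(0)\to a,\qquad L(i)\to af_1 .$$
For small $\varepsilon$, Step 3 applies and $h\rho\le H$. Letting $\varepsilon\to0$ and then $a\to1$, we get
$$h|G(i)|\to\frac{H}{N+1}\cdot\frac{f_1}{1-f_1}\ge\frac{H(N+2)^2}{\pi^2(N+1)}\ge\frac{Hn}{2\pi^2}.$$
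The larger of $H^2/(4\pi)$ and $Hn/(2\pi^2)$ is at least $H(n+H)/40$. ∎
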